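\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\real}{\mathbb{R}}

\begin{document}

\title{\bf Dead-core eternal solutions to a porous medium equation with strong nonhomogeneous absorption: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short and elementary proof is given of a theorem of Iagar, Lauren\c{c}ot and S\'anchez on the equation
$$
\partial_t u-\Delta u^m+|x|^{\sigma}u^q=0,\qquad m>1,\quad q\in(0,1),\quad \sigma=\frac{2(1-q)}{m-1}.
$$
It states that exactly one exponent $\beta$ allows for a solution $e^{-2\beta t/(m-1)}f(|x|e^{\beta t})$ whose profile is compactly supported and has a \emph{dead core}, and that this profile is unique up to rescaling. The proof rests on one scalar first order Cauchy problem. It does not require the original assumption $m+q>2$ and gives an explicit upper bound for the exponent. The behavior at the edges of the support and the profiles vanishing at the origin are obtained along the way.
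\end{abstract}

%%%%%%%%%%%%%%%%%%%%
\section{Introduction and main results}
%%%%%%%%%%%%%%%%%%%%

This note deals with eternal solutions to the diffusion-absorption equation
\begin{equation}\label{eq1}
\partial_t u-\Delta u^m+|x|^{\sigma}u^q=0,\qquad (t,x)\in\real\times\real^N,
\end{equation}
where $N\ge1$ and
\begin{equation}\label{range}
m>1,\qquad q\in(0,1),\qquad \sigma=\frac{2(1-q)}{m-1}.
\end{equation}
This value of $\sigma$ is a threshold. Below it, all bounded non-negative solutions to the Cauchy problem vanish in finite time \cite{IL23}. Above it, solutions which are initially positive near the origin never do \cite{ILS24}. At the threshold there are self-similar solutions with exponential decay. Those with a non-increasing profile were found by Iagar and Lauren\c{c}ot \cite{IL24}. Those whose profile vanishes near the origin, or just at the origin, were found for $m+q>2$ by Iagar, Lauren\c{c}ot and S\'anchez \cite{ILS}. Dead-core profiles also occur for absorption exponents in $(1,m)$, see \cite{IM26}.

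The proof in \cite{ILS}, the only one we know of, is a detailed study of a family of planar dynamical systems. It needs the asymptotics of the profiles at both edges of the support, unstable and center manifolds, the Poincar\'e-Bendixson theorem, the solution constructed in \cite{IL24}, and a long analysis of the continuity of two separatrices with respect to the parameter. Our purpose is to give a proof which needs none of these.

\medskip

\noindent\textbf{Main results.} A function of the form
\begin{equation}\label{SSS}
u(t,x)=e^{-\alpha t}f(|x|e^{\beta t}),\qquad \alpha=\frac{2\beta}{m-1},
\end{equation}
solves \eqref{eq1} when
\begin{equation}\label{ODE}
(f^m)''+\frac{N-1}{\xi}(f^m)'+\alpha f-\beta\xi f'-\xi^{\sigma}f^q=0,\qquad \xi>0.
\end{equation}
This equation is invariant under the rescaling $f\mapsto\lambda f(\lambda^{-(m-1)/2}\,\cdot)$, $\lambda>0$, so that one edge of the support may be placed at $\xi=1$. Given $0\le\xi_*<\xi_0<\infty$, a \emph{profile with support} $[\xi_*,\xi_0]$ is a function $f\in C([0,\infty))$ which vanishes outside $(\xi_*,\xi_0)$, is a positive classical solution to \eqref{ODE} in $(\xi_*,\xi_0)$, and satisfies the contact conditions
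\begin{equation}\label{contact}
(f^m)'(\xi_*)=(f^m)'(\xi_0)=0.
\end{equation}
Since $\xi^{N-1}(f^m)'-\beta\xi^Nf$ has a bounded derivative by \eqref{ODE}, the function $(f^m)'$ is continuous up to any positive edge of the support. We shall use the constants
\begin{equation}\label{const}
\begin{gathered}
a:=\frac{2}{m-1},\qquad A:=2a+N+2,\qquad B:=(a+2)(a+N),\\
c:=B^{-1/(m-q)},\qquad L:=\left(\frac{2m}{m+q}\right)^{1/(m-q)}c>c,\qquad \beta_0:=mAL^{m-1}.
\end{gathered}
\end{equation}

\begin{theorem}\label{th.1}
Assume \eqref{range}. There is exactly one $\beta_*\in\real$ such that \eqref{ODE} with $\beta=\beta_*$ has a profile with support $[1,\xi_0]$ for some $\xi_0\in(1,\infty)$. The number $\xi_0$ and the profile $f_*$ are unique, and $0<\beta_*<\beta_0$.
\end{theorem}

\begin{theorem}\label{th.2}
Assume \eqref{range}. For each $\beta\ge\beta_0$, Eq.~\eqref{ODE} has exactly one profile $f$ with support $[0,1]$, and
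\begin{equation}\label{origin}
\lim_{\xi\to0}\xi^{-2/(m-1)}f(\xi)=c=\left[\frac{(m-1)^2}{2m[N(m-1)+2]}\right]^{1/(m-q)}.
\end{equation}
\end{theorem}

For $m+q>2$, these statements contain \cite[Theorems~1.1 and~1.2]{ILS}. The range $m+q\le2$ is not covered there, and the constant $\beta_0$ is not explicit there. We do not claim that our $\beta_0$ is optimal.

\begin{remark}\label{rem.1}
Positivity inside the support, also assumed in \cite[Section~2.3]{ILS}, is needed for the uniqueness of $f_*$: one may add to $f_*$ its rescaled copy with support $[\xi_0,\xi_0^2]$. Nothing else can happen. Indeed, let $f\ge0$ solve \eqref{ODE} where it is positive, with $f^m\in C^1$. Then \eqref{contact} holds at the ends of any component $(\xi_1,\xi_2)$ of $\{f>0\}$ with $0<\xi_1<\xi_2<\infty$. By Theorem~\ref{th.1}, such a component exists only if $\beta=\beta_*$, and it carries a rescaled copy of $f_*$. In particular, positivity in $(0,1)$ is automatic in Theorem~\ref{th.2}.
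\end{remark}

\noindent\textbf{Comments on the techniques.} In the variable $\ln\xi$, Eq.~\eqref{ODE} becomes a traveling wave equation. This transformation is used in \cite[Section~6]{IS22} for the equation with a source term. Taking the height of a wave as independent variable is classical \cite{FM77,GK04}. For first order equations of the type \eqref{IVP} below, including the device of a positive part under the root, see \cite{DT16,EGS13}. From \cite{ILS} we keep the plan of matching two branches which move in opposite directions with $\beta$, as well as the linear equation for the difference of two branches. The shooting with two open sets is in the spirit of \cite{IL24}.

Two observations account for the simplification. First, both edges of the support are described by the \emph{same} scalar Cauchy problem, up to the sign of a coefficient. Its right-hand side is continuous and its solution is unique, which replaces the invariant manifolds and the edge asymptotics. Second, this solution is continued to the whole half-line by letting it become negative. Its pointwise continuity in $\beta$ then suffices for the matching, and the continuity of the turning points of the branches never has to be studied. Only the basic theorems on ordinary differential equations are used.

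%%%%%%%%%%%%%%%%%%%%
\section{An auxiliary first order equation}\label{sec.aux}
%%%%%%%%%%%%%%%%%%%%

\subsection{A traveling wave formulation}

Where $f>0$, we write $f(\xi)=\xi^ag(s)$ with $s=\ln\xi$, and $y:=(g^m)'$. Since $am=a+2$, $\alpha=a\beta$ and $\sigma+aq=a$, we have
\begin{equation}\label{flux}
(f^m)'(\xi)=\xi^{a+1}\big[y+(a+2)g^m\big](s),
\end{equation}
and \eqref{ODE} becomes
$$
(g^m)''+A(g^m)'+Bg^m-\beta g'-g^q=0.
$$
Introduce, for $v\ge0$,
$$
k_\beta(v):=\beta-mAv^{m-1},\qquad h(v):=mv^{m+q-1}\big(1-Bv^{m-q}\big).
$$
Then \eqref{ODE} is equivalent to the system
\begin{equation}\label{sys}
mg^{m-1}g'=y,\qquad mg^{m-1}y'=k(g)y+h(g),\qquad g>0,
\end{equation}
with $k=k_\beta$. By \eqref{flux}, the conditions $f=(f^m)'=0$ at a positive edge of the support mean that $(g,y)\to(0,0)$ at a finite value of $s$. The \emph{reflection} $s\mapsto(g,-y)(s_0-s)$ maps solutions to \eqref{sys} onto solutions to the same system with $-k$ in place of $k$. We therefore consider a general coefficient
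$$
k\in C([0,\infty))\cap C^1((0,\infty)),
$$
having in mind $k=k_\beta$ for the left edge and $k=-k_\beta$ for the right one.

The function $h$ is continuous on $[0,\infty)$, positive on $(0,c)$ and negative on $(c,\infty)$, with $h'(c)<0$. Its primitive
$$
H(v):=\int_0^vh(t)\,dt=\frac{m}{m+q}v^{m+q}-\frac B2v^{2m}
$$
vanishes at $L$ and tends to $-\infty$ as $v\to\infty$.

On an interval where $y>0$, the quantity $z=y^2/2$, seen as a function of $v=g$, satisfies $z'=k\sqrt{2z}+h$. This leads us to the Cauchy problem
\begin{equation}\label{IVP}
z'=k(v)\rho(z)+h(v),\quad v\ge0,\qquad z(0)=0,\qquad\text{where }\ \rho(z):=\sqrt{2\max\{z,0\}}.
\end{equation}
Where $z>0$, the function $p:=\rho(z)$ solves
\begin{equation}\label{peq}
p'=k+\frac hp.
\end{equation}

\subsection{Uniqueness and monotonicity}

We begin with an elementary sign principle.

\begin{lemma}\label{lem.sign}
Let $\varphi\in C([0,b))\cap C^1((0,b))$ with $\varphi(0)=0$. If $\varphi'>0$ at each point of $(0,b)$ where $\varphi\le0$, then $\varphi>0$ on $(0,b)$.
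\end{lemma}

\begin{proof}
If $\varphi(v)\le0$ for some $v\in(0,b)$, the minimum of $\varphi$ on $[0,v]$ is attained at a point of $(0,v]$. At that point $\varphi\le0$ and $\varphi'\le0$, a contradiction.
\end{proof}

\begin{proposition}\label{prop.z}
Problem \eqref{IVP} has a solution $z\in C^1([0,\infty))$, and any local solution is a restriction of it. There is $M=M[k]\in[c,\infty]$ such that $z>0$ on $(0,M)$ and $z<0$ on $(M,\infty)$. Moreover:
\begin{itemize}
\item[(a)] if $M[k]=c$, then $k(c)<0$;
\item[(b)] if $k_1<k_2$, then $M[k_1]\le M[k_2]$, and equality is possible only if the common value is $c$ or $\infty$.
\end{itemize}
\end{proposition}

\begin{proof}
\textbf{Step 1. Existence and sign.} The right-hand side of \eqref{IVP} is continuous and sublinear in $z$. By Peano's theorem, local solutions exist and each of them extends to $[0,\infty)$. Let $z$ be any global solution. Since $z'=h$ wherever $z\le0$, Lemma~\ref{lem.sign} gives $z>0$ on $(0,c)$. Let $M\ge c$ be the first positive zero of $z$, with $M=\infty$ if there is none.

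Suppose that $M=c$ and $k(c)\ge0$. For some $C>0$ and all $v<c$ close to $c$, we have $k(v)\ge-C(c-v)$ and $h(v)\ge(c-v)/C$. As $\rho(z(v))\to0$ when $v\to c$, it follows that
$$
z'(v)\ge(c-v)\big[C^{-1}-C\rho(z(v))\big]>0
$$
in a left neighborhood of $c$. This is incompatible with $z>0=z(c)$, and (a) follows.

If $M<\infty$, then $z'<0$ just to the right of $M$. For $M>c$ this is because $z'(M)=h(M)<0$, and for $M=c$ because $k$ and $h$ are both negative there. Thus $z$ becomes negative, and from then on $z'=h<0$. Hence
\begin{equation}\label{tail}
z(v)=H(v)-H(M)<0,\qquad v>M.
\end{equation}

\textbf{Step 2. Comparison.} Let $z_1,z_2$ be any solutions with coefficients $k_1\le k_2$, and let $M_1,M_2$ be their first positive zeros. Set $p_i:=\rho(z_i)$, $d:=p_2-p_1$ and $\overline M:=\min\{M_1,M_2\}$. By \eqref{peq},
\begin{equation}\label{diff}
d'+\omega d=k_2-k_1\quad\text{on }(0,\overline M),\qquad \omega:=\frac{h}{p_1p_2}.
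\end{equation}
We solve this linear equation from $\varepsilon>0$ and let $\varepsilon\to0$. The term $d(\varepsilon)\exp(-\int_\varepsilon^v\omega)$ disappears, because $d(0)=0$ and $\omega>0$ on $(0,c)$. We are left with
$$
d(v)=\int_0^v(k_2-k_1)(t)\exp\left(-\int_t^v\omega\right)dt,\qquad 0<v<\overline M.
$$
If $k_1=k_2$, then $d=0$ on $(0,\overline M)$, so that $M_1=M_2$ and $z_1=z_2$ by \eqref{tail}. This proves uniqueness. If $k_1<k_2$, then $d>0$ on $(0,\overline M)$, whence $M_1\le M_2$. If in addition $c<M_1<\infty$, then $\omega<0$ on $(c,M_1)$, and $d$ increases there by \eqref{diff}. Therefore $p_2(M_1)=d(M_1)>0$ and $M_2>M_1$.
\end{proof}

\subsection{Matching the two branches}

For $\beta\in\real$, let $z_\beta^{\pm}$ be the solution to \eqref{IVP} with $k=\pm k_\beta$, and let $M^\pm(\beta):=M[\pm k_\beta]$.

\begin{proposition}\label{prop.match}
The equation $M^+(\beta)=M^-(\beta)$ has exactly one solution $\beta_*\in\real$. It belongs to $(0,\beta_0)$, and $M^\pm(\beta_*)\in(c,\infty)$. Furthermore, $M^-(\beta)<L$ for $\beta\ge\beta_0$.
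\end{proposition}

\begin{proof}
\textbf{Step 1. Uniqueness.} Let $M^+(\beta)=M^-(\beta)=M$. Since $k_\beta(c)$ and $-k_\beta(c)$ cannot both be negative, Proposition~\ref{prop.z}~(a) gives $M>c$. For large $v$ we have $k_\beta(v)<0$ and thus $(z_\beta^+)'\le h$, so that $z_\beta^+\to-\infty$ and $M<\infty$. By Proposition~\ref{prop.z}~(b), $M^-(\beta')<M<M^+(\beta')$ for every $\beta'>\beta$. Hence there is at most one solution.

\textbf{Step 2. Existence.} For each $v$, the maps $\beta\mapsto z_\beta^\pm(v)$ are continuous. Indeed, if $\beta_n\to\beta$, then $z_{\beta_n}^\pm$ and their derivatives are locally uniformly bounded by Gronwall's lemma. The Arzel\`a-Ascoli theorem applies, and any cluster point solves the limit problem, hence equals $z_\beta^\pm$. Consequently, the disjoint sets
\begin{align*}
\mathcal A&:=\{\beta: M^+(\beta)<M^-(\beta)\}=\bigcup_{v>0}\{\beta: z_\beta^+(v)<0<z_\beta^-(v)\},\\
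\mathcal C&:=\{\beta: M^-(\beta)<M^+(\beta)\}=\bigcup_{v>0}\{\beta: z_\beta^-(v)<0<z_\beta^+(v)\}
\end{align*}
are open. As $H(L)=0$, integration of \eqref{IVP} gives
$$
z_\beta^\pm(L)=\pm\int_0^Lk_\beta(v)\,\rho\big(z_\beta^\pm(v)\big)\,dv,
$$
where $\rho(z_\beta^\pm)$ is non-negative, and positive on $(0,c)$. On $(0,L)$, the function $k_\beta$ is negative if $\beta=0$ and positive if $\beta\ge\beta_0$. Thus $0\in\mathcal A$, while $M^-(\beta)<L<M^+(\beta)$ for $\beta\ge\beta_0$. By connectedness, some $\beta_*\in(0,\beta_0)$ lies outside $\mathcal A\cup\mathcal C$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%
\section{Trajectories issuing from an edge of the support}\label{sec.edge}
%%%%%%%%%%%%%%%%%%%%

We now return to the system \eqref{sys}, to which the Cauchy-Lipschitz theorem applies in $\{g>0\}$. We call \emph{edge solution} a maximal solution whose interval of existence has left endpoint $0$ and which satisfies $(g,y)(s)\to(0,0)$ as $s\searrow0$.

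\begin{proposition}\label{prop.edge}
For each $k$, the system \eqref{sys} has exactly one edge solution, and $\sup g=M[k]$. If $c<M[k]<\infty$, this solution passes through the point $(M[k],0)$.
\end{proposition}

\begin{proof}
Let $z$ solve \eqref{IVP}, and set $p:=\rho(z)$ and $M:=M[k]$.

\textbf{Step 1. Existence.} For $\theta,\gamma>0$, define
$$
R(v):=k(v)+\frac{h(v)}{\theta v^\gamma}-\theta\gamma v^{\gamma-1}.
$$
By \eqref{peq}, on $(0,c)$ we have $(p-\theta v^\gamma)'\ge R$ where $p\le\theta v^\gamma$, and $(p-\theta v^\gamma)'\le R$ where $p\ge\theta v^\gamma$. Lemma~\ref{lem.sign} then shows that
\begin{equation}\label{barrier}
\text{if $R$ has a strict sign near $v=0$, then $p-\theta v^\gamma$ has that sign near $v=0$.}
\end{equation}
Take $\theta=1$ and $\max\{m+q-1,(m+q)/2\}<\gamma<m$, which is possible since $q<1<m$. As $v\to0$, the term $h(v)v^{-\gamma}\sim mv^{m+q-1-\gamma}$ tends to $\infty$ and dominates $v^{\gamma-1}$. Thus $R>0$ and $p>v^\gamma$ near zero. Since $\gamma<m$, the integral
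$$
S(v):=\int_0^v\frac{mt^{m-1}}{p(t)}\,dt
$$
is finite for $0\le v<M$. By \eqref{peq}, the pair $g:=S^{-1}$, $y:=p(g)$ solves \eqref{sys} on $(0,S(M))$, and its maximal extension is an edge solution. On $(0,S(M))$ the function $g$ increases from $0$ to $M$. If $c<M<\infty$, then $z'(M)=h(M)<0$, so that $p$ vanishes like a square root at $M$. In that case $S(M)<\infty$ and $(g,y)(S(M))=(M,0)$.

\textbf{Step 2. Uniqueness.} Let $(g,y)$ be any edge solution, and pick $\delta>0$ such that $g<c$ on $(0,\delta)$. At each zero of $y$ in $(0,\delta)$ we have $y'>0$ by \eqref{sys}. Thus $y(s)\le0$ for some $s\in(0,\delta)$ would force $y<0$, that is $g'<0$, on $(0,s)$. This is impossible, as $g>0=g(0^+)$. Hence $y>0$ on $(0,\delta)$, and $y^2/2$, as a function of $g$, is a local solution to \eqref{IVP}. Proposition~\ref{prop.z} gives $y=p(g)$, and then $S(g(s))=s$, on $(0,\delta)$. So $(g,y)$ agrees with the solution of Step~1 near $s=0$, and therefore everywhere.

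\textbf{Step 3. The bound $g\le M$.} Suppose that $g$ exceeds $M$ somewhere. Then $M$ and $s_1:=S(M)$ are finite, $(g,y)(s_1)=(M,0)$, and there is $s_3>s_1$ with $g(s_3)>M$ and $y(s_3)>0$. Let $s_2\in[s_1,s_3)$ be the last zero of $y$ before $s_3$, and $v_2:=g(s_2)$. From $y'(s_2)\ge0$ we get $h(v_2)\ge0$. Since $(c,0)$ is a stationary point of \eqref{sys}, this means that $v_2<c\le M$. On $[s_2,s_3]$ we can write $y=\tilde p(g)$, where $\tilde p$ is a positive solution to \eqref{peq} on $(v_2,g(s_3)]$. Now
$$
\tilde p(v_2)=0<p(v_2),\qquad \tilde p(M)>0=p(M).
$$
Thus $p$ and $\tilde p$ are two distinct positive solutions to \eqref{peq} on $(v_2,M)$ whose graphs meet, which contradicts the Cauchy-Lipschitz theorem.
\end{proof}

%%%%%%%%%%%%%%%%%%%%
\section{Proofs of Theorems~\ref{th.1} and~\ref{th.2}}\label{sec.proofs}
%%%%%%%%%%%%%%%%%%%%

\begin{proof}[Proof of Theorem~\ref{th.1}]
Let $\beta_*$ be given by Proposition~\ref{prop.match}, and let $M:=M^\pm(\beta_*)\in(c,\infty)$. By Proposition~\ref{prop.edge}, the edge solutions $(g^\pm,y^\pm)$ for $k=\pm k_{\beta_*}$ reach $(M,0)$ at some $s^\pm>0$. Set $s_0:=s^++s^-$ and
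$$
(g,y)(s):=\begin{cases}(g^+,y^+)(s),&0<s\le s^+,\\ (g^-,-y^-)(s_0-s),&s^+\le s<s_0.\end{cases}
$$
Both pieces solve \eqref{sys} with $k=k_{\beta_*}$, and they agree at $s^+$. So $(g,y)$ is a solution on $(0,s_0)$ which tends to $(0,0)$ at both ends. Therefore $f_*(\xi):=\xi^ag(\ln\xi)$, extended by zero, is a profile with support $[1,e^{s_0}]$.

Conversely, let $f$ be a profile with support $[1,\xi_0]$ for some $\beta\in\real$. The corresponding pair $(g,y)$ tends to $(0,0)$ at both ends of $(0,\ln\xi_0)$. It is thus the edge solution for $k_\beta$, and its reflection $(g,-y)(\ln\xi_0-\cdot)$ is the edge solution for $-k_\beta$. By Proposition~\ref{prop.edge},
$$
M^+(\beta)=\max g=M^-(\beta),
$$
so that $\beta=\beta_*$. The uniqueness of the edge solution then gives $f=f_*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th.2}]
Let $\beta\ge\beta_0$, and let $(g,y)$ be the edge solution for $k=-k_\beta$. By reflection and Proposition~\ref{prop.edge}, the only candidate for a profile with support $[0,1]$ is
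$$
f(\xi)=\xi^ag(-\ln\xi),\qquad 0<\xi<1.
$$
We have $g\le M^-(\beta)<L$ by Propositions~\ref{prop.match} and~\ref{prop.edge}, hence $k_\beta(g)>0$. The energy $E:=y^2/2-H(g)$ satisfies $E(0^+)=0$ and
$$
mg^{m-1}E'=-k_\beta(g)y^2\le0,
$$
with strict inequality for small $s$. Therefore $E\le-\varepsilon<0$ from some point on. Since $H(0)=H(L)=0$, the trajectory then stays in a compact subset of $(0,L)\times\real$, and it is defined for all $s>0$. Its $\omega$-limit set is invariant and $E$ is constant on it. Hence $y=0$ on this set, and then $h(g)=0$ by \eqref{sys}. In other words, $(g,y)(s)\to(c,0)$ as $s\to\infty$, which is \eqref{origin}. Finally, \eqref{flux} gives $(f^m)'(\xi)=O(\xi^{a+1})$ as $\xi\to0$, so that $f$ satisfies \eqref{contact} and is a profile.
\end{proof}

We end by recovering two further facts from \cite{ILS}, which were not needed above.

\begin{remark}[Behavior at the edges]
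Let $m+q>2$ and $\beta>0$. For $k=k_\beta$ and $\gamma=1$ we have $R(0^+)=\beta-\theta$. For $k=-k_\beta$ and $\gamma=m+q-1$ we have $R(0^+)=m/\theta-\beta$. As $\theta>0$ is arbitrary, \eqref{barrier} yields $p(v)\sim\beta v$ and $p(v)\sim mv^{m+q-1}/\beta$ as $v\to0$, respectively. Since $mg^{m-1}g'=p(g)$, the two edge solutions satisfy $(g^{m-1})'(0^+)=(m-1)\beta/m$ and $(g^{1-q})'(0^+)=(1-q)/\beta$, respectively. For a profile with support $[\xi_*,\xi_0]$, this reads
\begin{align*}
f^{m-1}(\xi)&\sim\frac{m-1}{m}\,\beta\xi_*(\xi-\xi_*)&&\text{as }\xi\searrow\xi_*,\ \text{ if }\xi_*>0,\\
f^{1-q}(\xi)&\sim\frac{1-q}{\beta}\,\xi_0^{\sigma-1}(\xi_0-\xi)&&\text{as }\xi\nearrow\xi_0.
\end{align*}
\end{remark}

\begin{remark}[Ordering of the exponents]
Let $\beta^*$ be the exponent of the solution constructed in \cite{IL24}, which is positive at $\xi=0$ and satisfies the contact condition at the end of its support. After reflection it gives the edge solution for $-k_{\beta^*}$, and $g=\xi^{-a}f$ is unbounded. Thus $M^-(\beta^*)=\infty>M^-(\beta_*)$, and Proposition~\ref{prop.z}~(b) gives $\beta^*<\beta_*<\beta_0$.
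\end{remark}

\end{document}
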